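# Spectral projections of Schrödinger operators with complex polynomial potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henry proved that the spectral projections of $-d^2/dx^2+ix^3+i\alpha x$, $\alpha\ge0$, satisfy $n^{-1}\log\|P_n\|\to\pi/\sqrt3$. We determine $\|P_n\|$ up to a factor $1+o(1)$ for every complex polynomial potential $V$ of degree at least 2 whose leading term is not negative on a real half-line. This proves a conjecture of Mityagin and Siegl. It also shows that there is a basis of root vectors if and only if $\deg\operatorname{Im}V\le\frac12\deg V-1$.

## 1. Introduction

Let $V(x)=\sum_{k\le m}a_kx^k$ be a complex polynomial of degree $m\ge2$ with
$$a_m\notin(-\infty,0],\qquad(-1)^ma_m\notin(-\infty,0].\tag{H}$$
The operator $L=-d^2/dx^2+V$, with domain $\{u\in H^2(\mathbb R):x^mu\in L^2\}$, has compact resolvent. Let $P_n$ be the spectral projection of its eigenvalue $\lambda_n$. Put
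$$W=\operatorname{Im}V,\qquad b=\deg W,\qquad w=\operatorname{Im}a_b,\qquad\sigma=\frac{2b+2-m}{m+2}.$$
We assume $b\ge1$, since otherwise $L$ is normal.

### Previous results

Asymptotics of $\|P_n\|$ were known for special families.

- For $V=ix^3+i\alpha x$ with $\alpha\ge0$, Henry [5] obtained $\|P_n\|\sim K_\alpha n^{-1/4}\exp(\pi n/\sqrt3+c\alpha n^{1/5})$, with $c$ explicit and $K_\alpha$ unspecified.
- Davies and Kuijlaars [2] found the exponential rate for $e^{i\theta}x^2$. Henry [4] found a full expansion for $e^{i\theta}x^{2k}$, $|\theta|<(k+1)\pi/2k$.
- Mityagin, Siegl and Viola [8] treated $x^2+iwx$.
- Ramond [10] announces a paper treating the projections for $ix^{2k+1}$. I have not seen it, and I claim no novelty for these pure powers.

The strongest general results I know are those of Mityagin and Siegl, for $m$ even and $a_m=1$. If $\sigma<0$, there is a Riesz basis of root vectors [6]. If $\sigma>0$, then [7]
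$$\limsup_n\|P_n\|e^{-cn^\sigma}=\infty\quad\text{for small }c>0.$$
They conjecture in [7, §1] that $\limsup$ can be replaced by $\lim$, and that $\sigma$ is the true exponential order.

### Results

Dilation, reflection and complex conjugation preserve the norms of the projections. We may therefore assume
$$w>0,\qquad a_m=e^{i(\theta+m\eta)},\qquad0\le\theta<\pi-m\eta,\qquad
\eta=\begin{cases}0,&m\text{ even},\\ \pi/2m,&m\text{ odd}.\end{cases}$$
Then $(\pm1)^ma_m=e^{i(\theta\pm m\eta)}$. Set
$$\tau=\frac\theta{m+2},\qquad J_k=\int_0^1\frac{t^k\,dt}{\sqrt{1-t^m}},\qquad C=\int_0^1\sqrt{1-t^m}\,dt=\frac{mJ_0}{m+2},$$
$$N=\frac{\pi(n+\frac12)}{2C\cos\eta},\qquad r=N^{2/(m+2)},\qquad\varepsilon=1/r.$$

The large eigenvalues are simple and obey a Bohr–Sommerfeld rule. This is known [11, 12], and is reproved in Proposition 7. We label them by that rule. This label differs from the rank by modulus by a fixed integer. In Theorem 1, such a shift affects only the constant $K$.

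There are two cases.

- **Case I: $b=m$.** Put $I=\mathbb R$ and $y_*=(\sin(2\tau)/w)^{1/m}$. Put $H=2C\sin\eta$.
- **Case II: $b<m$.** Here $m$ is even, $a_m=1$ and $\theta=\eta=0$. Put $I=(-1,1)$. For odd $b$, put $y_*=0$ and $H=wJ_b$. For even $b$, put $y_*=(J_b/J_0)^{1/b}$ and $H=0$.

For $y\in I$ define
$$p_0(y)=\sqrt{e^{2i\tau}-a_my^m},\qquad h(y)=H+\int_0^y\frac{w(y_*^b-t^b)}{\operatorname{Re}p_0(t)}\,dt,\qquad h_*=h(y_*)>0.$$
The root is principal, and $\operatorname{Re}p_0>0$ on $I$. Indeed, in Case I the radicand is real only when $y^m=y_*^m$, and there it equals $\sin(m(\tau+\eta))/w>0$.

**Theorem 1.** Assume (H). There is an integer $j\in[0,b]$ with $1+|\operatorname{Im}\lambda_n|\asymp|\lambda_n|^{j/m}$, and the following hold.

(a) If $\sigma<0$, then $\|P_n\|\to1$. If $\sigma=0$, then
$$\|P_n\|\to\frac1{2J_0}\int_{-1}^1\frac{\cosh h(y)}{\sqrt{1-y^m}}\,dy>1.$$

(b) If $\sigma>0$, put $d=2/(b(m+2))$. There are $K>0$ and real numbers $h_k$ such that
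$$\|P_n\|\sim KN^{-\gamma}\exp\Big(h_*N^\sigma+\sum_{1\le k<\sigma/d}h_kN^{\sigma-kd}\Big),$$
where
$$\gamma=\frac\sigma{b+1}+\frac{b-1}{b(m+2)}\Big(j-\frac{mb}{2b+2}\Big)_+.$$
The constants $K$ and $h_k$ are determined by (15)–(17).

**Theorem 2.** Under (H), the following are equivalent:

1. $L$ has a Riesz basis of root vectors.
2. $L$ has a Schauder basis of root vectors.
3. $\sup_n\|P_n\|<\infty$.
4. $b\le m/2-1$.

**Corollary 3.** Let $V=ix^3+\beta x^2+i\alpha x$ with arbitrary $\alpha,\beta\in\mathbb C$. Then
$$\|P_n\|\sim\frac{\Gamma(1/4)}{2\sqrt6\,J_0N^{1/4}}\exp\Big(\frac{\pi(n+\frac12)}{\sqrt3}-\frac23\operatorname{Re}\beta\,N^{3/5}+J_1\operatorname{Re}\big(\alpha+\tfrac{\beta^2}3\big)N^{1/5}\Big).$$

Corollary 3 removes Henry's restriction $\alpha\ge0$ and evaluates his constant $K_\alpha$, which turns out not to depend on $\alpha$.

Case I of Theorem 1 allows every degree, every admissible phase and arbitrary lower-order terms. For example, $n^{-1}\log\|P_n\|\to\pi\tan(\pi/2m)$ whenever $m$ is odd and $a_m=i$.

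Case II proves the conjecture of [7], with the exact constant and prefactor. Theorems 1 and 2 also settle the critical case $\sigma=0$, for any size of the coupling.

The proof uses the Langer–Olver method of Airy approximation [9, Ch. 11]. As in [5], we estimate the numerator and denominator of (2) separately and finish with Laplace's method. Throughout, $M$ denotes a large constant that may change from line to line.

## 2. Preliminaries

We recall why the standard operator facts hold under (H). Let $L_0=-d^2/dx^2+a_mx^m$ and $\varrho=\max\{0,-\cos(\theta\pm m\eta)\}<1$. For $u\in C_c^\infty$, two integrations by parts give
$$\|L_0u\|^2\ge\|u''\|^2+\|x^mu\|^2-2\varrho\|u''\|\|x^mu\|-M\|u'\|\|x^{m-1}u\|.$$
By interpolation, the lower-order terms of $V$ have $L_0$-bound zero, and
$$\|u''\|+\|x^mu\|\le M(\|Lu\|+\|u\|).\tag1$$

Take $\varphi=\theta/2$ for even $m$ and $\varphi=\theta$ for odd $m$. Then $e^{-i\varphi}L_0$ is accretive. Since $\cos\varphi>0$, the usual cutoff argument shows that it is m-accretive. Hence $L$ has nonempty resolvent set and compact resolvent, and $L^*=-d^2/dx^2+\overline V$.

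Eigenspaces are one-dimensional, because the Wronskian of two $H^2$ solutions vanishes. If an eigenfunction $u$ has $\int u^2\ne0$, its eigenvalue is algebraically simple and the projection is $f\mapsto u\int fu/\int u^2$. Thus, as in [1],
$$\|P\|=\int|u|^2\Big/\Big|\int u^2\Big|.\tag2$$

The next lemma adapts an energy argument of Shin; compare [10, Lemma 3.3].

**Lemma 4.** Let $\vartheta=m\eta/(m+2)$. As $|\lambda|\to\infty$ in the spectrum, $|\arg(e^{-2i\tau}\lambda)|\le2\vartheta+o(1)$.

*Proof.* The half-line $\mathbb R_\pm$ lies in the Stokes sector $|\arg(\pm x)+\tau\pm\vartheta|<\pi/(m+2)$. By [12, Ch. 2], one solution decays exponentially, with its derivative, on every ray of this sector, and all solutions independent of it grow on every such ray. So for an eigenfunction $u$, the functions $u_\pm(t)=u(\pm te^{-i(\tau\pm\vartheta)})$ decay exponentially as $t\to+\infty$. They satisfy
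$$-u_\pm''+(t^m+\text{lower terms})u_\pm=e^{-2i(\tau\pm\vartheta)}\lambda u_\pm.$$

Normalize $\|u_+\|^2+\|u_-\|^2=1$ in $L^2(0,\infty)$. Put $Q_\pm=\int_0^\infty(|u_\pm'|^2+t^m|u_\pm|^2)$ and $Q=Q_++Q_-$. Multiply the equations by $e^{\pm i\vartheta}\overline{u_\pm}$, integrate and add. The boundary terms cancel, and Hölder's inequality gives
$$e^{i\vartheta}Q_++e^{-i\vartheta}Q_-+O(1+Q^{1-1/m})=e^{-2i\tau}\lambda\big(e^{-i\vartheta}\|u_+\|^2+e^{i\vartheta}\|u_-\|^2\big).$$
Hence $Q\to\infty$. The left side then has argument at most $\vartheta+o(1)$ in absolute value, and the last bracket has argument in $[-\vartheta,\vartheta]$. ∎

## 3. A uniform Airy approximation

For small $c\in\mathbb C^m$, let
$$q(z;c)=z^m-1+\sum_{k<m}c_kz^k,$$
and let $z_c$ be its zero near 1. Put
$$\Sigma=\{z\ne0:|\arg z|<\pi/m\},\qquad\Xi(z)=\int_0^z\sqrt{1-t^m}\,dt\quad(|z|\le1).$$

Since $\operatorname{Re}\Xi'>0$ in the open unit disc, $\Xi$ is injective on the closed disc. For $|z|=1$, the inequality $\operatorname{Re}\sqrt v\ge\sqrt{\operatorname{Re}v}$ gives
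$$|\Xi(z)|\ge\int_0^1\operatorname{Re}\sqrt{1-t^mz^m}\,dt\ge C.$$
So the image of the open disc contains $\{|v|<C\}$, and we can define arcs
$$\Gamma_\pm=\Xi^{-1}\{C-te^{\pm i\eta}:0\le t\le C\cos\eta\}.$$
The arc $\Gamma_\pm$ joins 1 to $z_\pm=\Xi^{-1}(\mp iCe^{\pm i\eta}\sin\eta)$. The number $\omega=-e^{-2i\eta}$ satisfies $\omega^m=1$, so $\Xi(\omega z)=\omega\Xi(z)$. Therefore
$$z_-=-e^{-2i\eta}z_+.\tag3$$
Fix $\rho\in(|z_\pm|,1)$ such that $\Omega=\Sigma\cup\{|z|<\rho\}$ contains both arcs.

**Lemma 5.** For small $c$ there is a function $\zeta(z;c)$, holomorphic in both variables for $z$ near $\overline\Omega$, with
$$\zeta^3=\Big(\frac32\int_{z_c}^z\sqrt q\Big)^2,\qquad\zeta\zeta'^2=q,\qquad\zeta'\ne0.$$
It is real for real $z,c$, and has the following properties.

1. As $z\to\infty$, $\zeta=(\frac3{m+2})^{2/3}z^{(m+2)/3}(1+O(1/z))$. This is uniform in $c$ and may be differentiated.
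2. Let $c=0$. If $z\in\overline\Sigma$ and $\operatorname{Im}z>0$, then $0\le\arg\zeta<\pi$. On the ray $\arg z=\pi/m$, including its vertex, $0\le\arg\zeta'\le\pi/3$.
3. Let $c=0$. On $[0,1]\cup\Gamma_\pm$ we have $-\zeta=(\frac32(C-\Xi))^{2/3}$, with the principal power.

*Proof.* In a slightly larger star-shaped domain, $z_c$ is the only zero of $q$. There
$$\Big(\frac32\int_{z_c}^z\sqrt q\Big)^2=(z-z_c)^3B(z;c),$$
where $B$ is holomorphic and $B(1;0)=m$. At infinity, $B=(\frac3{m+2})^2z^{m-1}(1+O(1/z))$ uniformly in $c$.

Let $c=0$ and $\xi=\int_1^z\sqrt q$. In the open unit disc, $\xi=\pm i(C-\Xi)\ne0$. In the closed upper half of $\Sigma$, which is convex, choose $0\le\arg q\le\pi$. Then
$$\xi=(z-1)\int_0^1\sqrt{q(1+t(z-1))}\,dt,$$
and the integrand lies in the closed first quadrant. So for $z\ne1$, $\xi$ is nonzero and has a continuous argument in $[0,3\pi/2]$. This argument is less than $3\pi/2$ if $\operatorname{Im}z>0$.

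By symmetry, $B(\cdot\,;0)$ has no zero in $\overline\Omega$. By compactness and the behaviour at infinity, the same holds for small $c$. Define $\zeta=(z-z_c)B^{1/3}$ with $B(1;0)^{1/3}>0$. Property 1 follows, using Cauchy's estimates for the derivatives. Property 3 follows by continuation from $[0,1)$ within $\Xi^{-1}\{|v|<C\}$.

For property 2, note that $\arg\zeta=\frac23\arg\xi$ and $\arg\zeta'=\frac12(\arg q-\arg\zeta)$. On the ray, $\arg q=\pi$ and
$$\xi=-iC+ie^{i\pi/m}\int_0^{|z|}\sqrt{1+t^m}\,dt.$$
Thus $\operatorname{Re}\xi\le0$ there, so $\pi/3\le\arg\zeta\le\pi$. ∎

Write $\langle s\rangle=1+|s|$ and $E(s)=\exp(-\frac23\operatorname{Re}s^{3/2})$, with the principal power. The function $E$ is continuous on $\mathbb C$.

**Lemma 6.** There is $\delta>0$ with the following property. For $|c|<\delta$, $|\nu|>1/\delta$ and $|\arg\nu|<2\eta+\delta$, the equation $v''=\nu^2qv$ has an entire solution $v=\zeta'^{-1/2}Y$, holomorphic in $(\nu,c)$, such that, with $s=\nu^{2/3}\zeta$,
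$$|\partial_s^k(Y-\operatorname{Ai}(s))|\le M|\nu|^{-1}\langle s\rangle^{k/2-1/4}E(s),\qquad k=0,1.\tag4$$
The estimate holds for $z\in\overline\Sigma$ and for $|z-z_\pm|<\delta$.

*Proof.* The equation is equivalent to
$$Y_{ss}=(s+\nu^{-4/3}\chi)Y,\qquad\chi=-\zeta'^{-3/2}(\zeta'^{-1/2})''.$$
By Lemma 5(1), $|\chi|\le M\langle\zeta\rangle^{-2}$ on $\Omega$. Along any path in $\Omega$ that $s$ maps injectively into a straight line, it follows that
$$|\nu|^{-4/3}\int\langle s\rangle^{-1/2}|\chi|\,|ds|\le\frac M{|\nu|}\int\frac{|d\zeta|}{|\zeta|^{1/2}\langle\zeta\rangle^2}\le\frac M{|\nu|}.\tag5$$

The standard Airy asymptotics give $|\operatorname{Ai}^{(k)}(s)|\le M\langle s\rangle^{k/2-1/4}E(s)$ on $\mathbb C$. In the half-plane $\pm\operatorname{Im}s\ge0$, the independent solution $\operatorname{Ai}(e^{\mp2\pi i/3}s)$ satisfies the same bounds with $E^{-1}$ in place of $E$. Let
$$G(s,t)=\pi\big(\operatorname{Ai}(s)\operatorname{Bi}(t)-\operatorname{Bi}(s)\operatorname{Ai}(t)\big).$$
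If $s,t$ lie in the same one of these half-planes and $E(t)\le E(s)$, expressing $G$ through that pair of solutions gives
$$|\partial_s^kG(s,t)|\le M\langle s\rangle^{k/2-1/4}\langle t\rangle^{-1/4}E(s)/E(t).\tag6$$

*Step 1: the sector.* Consider the vector field $X=1/s'(z)$. Let $c=0$ and $|\arg\nu|\le2\eta$. On the upper side of $\Sigma$, Lemma 5(2) gives
$$\arg X-\frac\pi m\in\Big[-\frac{4\eta}3-\frac\pi3-\frac\pi m,\ \frac{4\eta}3-\frac\pi m\Big]\subset\Big[-\frac{8\pi}9,-\frac\pi{3m}\Big].$$
So $X$ points strictly into $\Sigma$, with a uniform angle. The lower side is symmetric. This persists for small $\delta$, because $\zeta'(z;c)/\zeta'(z;0)\to1$ uniformly as $c\to0$.

The flow $F_t$ of $X$ satisfies $s(F_tz)=s(z)+t$, so it cannot reach infinity in finite time. It therefore maps $\Sigma$ into itself for all $t\ge0$, and is holomorphic in $(z,\nu,c)$.

Since $\operatorname{Re}\sqrt s\ge0$, the function $E(s+t)$ is nonincreasing in $t$. So (6) applies to the equation
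$$Y(z)=\operatorname{Ai}(s)+\nu^{-4/3}\int_0^\infty G(s,s+t)\,(\chi Y)(F_tz)\,dt,\qquad s=s(z).$$
By (5) and (6), the integral operator has norm $O(1/|\nu|)$ for the norm $\sup_\Sigma\langle s\rangle^{1/4}E(s)^{-1}|Y|$. Its Neumann series converges to a function holomorphic in $(z,\nu,c)$. Differentiating along the flow gives the differential equation, and (5), (6) give (4) on $\Sigma$. The solution $v$ extends to an entire function, so (4) extends to $\overline\Sigma$.

*Step 2: the points $z_\pm$.* By Lemma 5(3), $\zeta(\cdot\,;0)$ maps $\Gamma_\pm$ injectively onto a segment. It is therefore biholomorphic near $\Gamma_\pm$, and so is $\zeta(\cdot\,;c)$ for small $c$. Thus each $z$ near $z_\pm$ is joined to $z_c$ by a path that $s$ maps onto $[0,s(z)]$.

On this segment, $|\arg(-s)|\le2\eta+O(\delta)<\pi/2$. Hence $E\ge1$ there, $E$ is nondecreasing in $|s|$, and $\operatorname{Bi}$ obeys the same bounds as $\operatorname{Ai}$. Step 1, applied at $z_c$, gives
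$$Y(s)=(1+\alpha_1)\operatorname{Ai}(s)+\alpha_2\operatorname{Bi}(s)+\nu^{-4/3}\int_s^0G(s,t)\chi(t)Y(t)\,dt$$
with constants $\alpha_1,\alpha_2=O(1/|\nu|)$. Now (5) and (6) give (4) again. ∎

## 4. The eigenvalues and the denominator in (2)

Write $\lambda=e^{2i\tau}\mu^m$, where $|\mu|$ is large and $|\arg\mu|<2\eta/(m+2)+\delta'$ for a small fixed $\delta'$. By Lemma 4, this covers all large eigenvalues. The two substitutions
$$x=\pm\mu e^{-i(\tau\pm\eta)}z$$
turn $-u''+Vu=\lambda u$ into $v''=\nu_\pm^2q(z;c^\pm)v$. Here $\nu_\pm=\mu^{1+m/2}e^{\mp i\eta}$, and $c^\pm$ is a polynomial in $1/\mu$ without constant term.

Lemma 6 applies and provides $s_\pm$ and $Y_\pm$. Define solutions, holomorphic in $\lambda$, by
$$f_\pm(x,\lambda)=\sqrt\pi\,(\pm\partial_xs_\pm)^{-1/2}Y_\pm.$$

The half-line $\mathbb R_\pm$ becomes the ray $\arg z=\tau\pm\eta-\arg\mu$. This ray lies in $\Sigma$, because $\tau+\eta+2\eta/(m+2)<\pi/m$. Along it, Lemma 5(1) gives $\arg s_\pm\to(\theta\pm m\eta)/3\in(-\pi/3,\pi/3)$. Also $s_\pm(\partial_xs_\pm)^2=V-\lambda$. So for a fixed large $R$, on $\mathbb R_\pm$,
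$$|f_\pm|^2\le\frac{M\,E(s_\pm)^2}{|\lambda-V|^{1/2}},\qquad E(s_\pm)^2\le e^{-|x|^{1+m/2}/M}\ \text{ for }|x|\ge R|\mu|.\tag7$$
The derivatives in $x$ and $\lambda$ also decay exponentially, by (4) and Cauchy's estimates. Thus the eigenvalues in this region are exactly the zeros of $\Delta=f_-f_+'-f_-'f_+$.

Let $x_\pm\sim\pm\mu e^{-i(\tau\pm\eta)}$ be the roots of $V=\lambda$ corresponding to $z_{c^\pm}$. Let $p=\sqrt{\lambda-V}$, with $p(0)\sim e^{i\tau}\mu^{m/2}$, continued along segments from 0. Using broken lines through 0, put
$$S_+(x,\lambda)=\int_x^{x_+}p,\qquad S_-(x,\lambda)=\int_{x_-}^xp,\qquad A(\lambda)=S_++S_-.$$
Then $S_\pm^2=-\frac49s_\pm^3$, and $S_\pm(0,\lambda)=\nu_\pm\int_0^{z_c}\sqrt{-q}\,dz$ with $c=c^\pm$. The substitution $z=tz_c$ shows that this last integral is holomorphic in $c$. It equals $C$ at $c=0$. Hence
$$A=\mu^{1+m/2}a(1/\mu),\qquad a\text{ holomorphic near }0,\quad a(0)=2C\cos\eta.$$

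In particular, $\mu\mapsto(A/a(0))^{2/(m+2)}$ is biholomorphic near infinity. So the equation $A=\pi(n+\frac12)$ has a unique solution
$$\tilde\lambda_n=r^m\Lambda(\varepsilon),\qquad\Lambda\text{ holomorphic near }0,\quad\Lambda(0)=e^{2i\tau}.$$

**Proposition 7.** Apart from finitely many, the eigenvalues are algebraically simple and form a sequence with
$$A(\lambda_n)=\pi(n+\tfrac12)+O(1/n),\qquad\lambda_n=\tilde\lambda_n(1+O(N^{-2})).\tag8$$
Moreover, with $g_n(y)=r^{m/2}|f_\pm(ry,\lambda_n)|^2$ for $\pm y>0$,
$$\|P_n\|\sim\frac1{J_0\cos\eta}\int_{\mathbb R}g_n(y)\,dy.\tag9$$

*Proof.* We evaluate $\Delta$ at a point where the two actions are equal. Put $x=\mu e^{-i(\tau+\eta)}z$. The function $\mu^{-1-m/2}(S_+-S_-)$ is holomorphic in $(z,1/\mu)$ for $|z|<\rho$. At $1/\mu=0$ it equals
$$e^{-i\eta}(C-\Xi(z))-e^{i\eta}(C-\Xi(\omega z)).$$
By (3), this has a simple zero at $z_+$. The implicit function theorem gives a point $x^\circ(\lambda)$ with $S_+=S_-=A/2$. Its two $z$-coordinates tend to $z_\pm$, so (4) applies there to both solutions.

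Near $x^\circ$ we have $\frac23(-s_\pm)^{3/2}=S_\pm$: the squares agree, and Lemma 5(3) fixes the sign. Differentiating gives $(\pm\partial_xs_\pm)(-s_\pm)^{1/2}=p$. We now use (4) and the asymptotics of $\operatorname{Ai}$ and $\operatorname{Ai}'$ in $|\arg(-s)|\le\pi/2$. After fixing the overall signs of $f_\pm$, they give
$$\begin{aligned}f_\pm&=p^{-1/2}\big[\cos(S_\pm-\tfrac\pi4)+O(|A|^{-1}e^{|\operatorname{Im}S_\pm|})\big],\\ f_\pm'&=\pm p^{1/2}\big[\sin(S_\pm-\tfrac\pi4)+O(|A|^{-1}e^{|\operatorname{Im}S_\pm|})\big].\end{aligned}\tag{10}$$
At $x^\circ$ this yields
$$\Delta=-\cos A+O(|A|^{-1}e^{|\operatorname{Im}A|}).$$

So every large zero has $A$ within $O(1/n)$ of some $\pi(n+\frac12)$. By Rouché's theorem there is exactly one zero for each large $n$. This proves (8). Cauchy's estimate gives $|d\Delta/dA|=1+O(1/n)$ at $\lambda_n$.

At $\lambda_n$ the solutions $f_\pm$ are proportional. Since $A/2-\pi/4=\pi n/2+O(1/n)$, formula (10) gives $f_-=((-1)^n+O(1/n))f_+$.

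Let a dot denote $\partial_\lambda$. Integrate the identity $(f_+'\dot f_--f_+\dot f_-')'=f_+f_-$ over $\mathbb R_-$, and its counterpart with $+$ and $-$ interchanged over $\mathbb R_+$. This gives $\int f_+f_-=\dot\Delta(\lambda_n)$. Therefore
$$\Big|\int f_+^2\Big|\sim|A'(\lambda_n)|\sim J_0\cos\eta\;r^{1-m/2}.$$
Simplicity and (9) now follow from (2). ∎

## 5. The eigenfunctions on the real line

Let $V_\varepsilon(y)=\varepsilon^mV(y/\varepsilon)$ and $p_\varepsilon=\sqrt{\Lambda(\varepsilon)-V_\varepsilon}$. Since $A(\tilde\lambda_n)$ is real, on compact subsets of $I$ we may define, for large $n$,
$$\Psi_n(y)=-2\operatorname{Im}S_+(ry,\tilde\lambda_n)=2\operatorname{Im}S_-(ry,\tilde\lambda_n).$$
By (8), replacing $\tilde\lambda_n$ with $\lambda_n$ changes $S_\pm$ there by $O(1/N)$. Differentiation gives
$$\Psi_n'=2N\operatorname{Im}p_\varepsilon=N\,\frac{\operatorname{Im}\Lambda(\varepsilon)-\operatorname{Im}V_\varepsilon}{\operatorname{Re}p_\varepsilon}.\tag{11}$$

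**Lemma 8.** We have $\operatorname{Im}\Lambda(\varepsilon)=\varepsilon^{m-b}(wy_*^b+O(\varepsilon))$. Moreover $\Psi_n(y)=N^\sigma\hat h(y,\varepsilon)$, where $\hat h$ is real analytic near $I\times\{0\}$ and $\hat h(\cdot,0)=h$.

*Proof.* The function $\Psi_n/N$ is real analytic in $(y,\varepsilon)$, and $N\varepsilon^{m-b}=N^\sigma$. By (11), it suffices to prove the first assertion together with
$$\Psi_n(0)/N=\varepsilon^{m-b}(H+O(\varepsilon)).$$
In Case I, these follow from $\Lambda(0)=e^{2i\tau}$ and $S_+(0,\tilde\lambda_n)/N\to Ce^{-i\eta}$.

In Case II, the numbers $S_\pm(0,\tilde\lambda_n)/N$ depend holomorphically on the coefficients of the polynomial $\Lambda-V_\varepsilon=1-y^m+O(\varepsilon)$. They are real when those coefficients are real. The imaginary part of this polynomial is
$$U(y)=\operatorname{Im}\Lambda-\varepsilon^{m-b}(wy^b+O(\varepsilon)).$$
Taylor expansion about its real part gives
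$$\frac2N\operatorname{Im}S_\pm(0,\tilde\lambda_n)=\int_0^1\frac{U(\pm t)\,dt}{\sqrt{1-t^m}}+O(\varepsilon\|U\|),$$
where $\|U\|$ is any norm of the coefficients. The two left sides add up to zero. Hence
$$2J_0\operatorname{Im}\Lambda=(1+(-1)^b)wJ_b\,\varepsilon^{m-b}+O(\varepsilon|\operatorname{Im}\Lambda|+\varepsilon^{m-b+1}),$$
which proves the first assertion. Substituting it back proves the second, since $H=w(J_b-y_*^bJ_0)$. ∎

Thus $e_n:=\operatorname{Im}\tilde\lambda_n$ is a convergent Laurent series in $\varepsilon$. Let $j$ be the order of its pole, with $j=0$ if there is none. Then $j\le b$, with equality exactly when $y_*>0$. By (8), $\lambda_n-\tilde\lambda_n=O(r^{-2})$, so this $j$ is the integer in Theorem 1.

Let $\mathcal Y=\{y_*\}$ for odd $b$, and $\mathcal Y=\{\pm y_*\}$ for even $b$.

**Proposition 9.** Theorem 1(a) holds. If $\sigma>0$, then for every small fixed $\delta>0$,
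$$\|P_n\|\sim\frac1{4J_0\cos\eta}\sum_{y_0\in\mathcal Y}\int_{|y-y_0|<\delta}\frac{e^{|\Psi_n(y)|}}{|p_0(y)|}\,dy.\tag{12}$$

*Proof in Case I.* Uniformly on compact subsets of $\{\pm y\ge0\}$,
$$N^{-2/3}s_\pm(ry)\to e^{\mp2i\eta/3}\zeta(|y|e^{i(\tau\pm\eta)};0).$$

Suppose $m$ is odd. Then $0<\pm(\tau\pm\eta)<\pi/m$. By Lemma 5, the limit is nonzero and satisfies $\pm\arg\in[-2\eta/3,\pi-2\eta/3]$. So it avoids $(-\infty,0]$. Comparing squares, and checking the sign at $y=0$, gives $\frac23s_\pm^{3/2}=\mp iS_\pm$. Hence $E(s_\pm)^2=e^{\Psi_n+o(1)}$.

Suppose $m$ is even, so that $\tau>0$. For $y\ne0$ the limit has argument in $[0,\pi)$, tending to $\pi$ as $y\to0$. The same comparison gives $\frac23s_\pm^{3/2}=-iS_\pm$. Hence $E(s_\pm)^2=e^{\pm\Psi_n+o(1)}$, locally uniformly for $\pm y>0$.

Since $\operatorname{Re}s^{3/2}$ is continuous, $N^{-1}\log E(s_\pm)^2$ converges locally uniformly on all of $\mathbb R$. Its limit is $h(y)$ for odd $m$ and $h(|y|)$ for even $m$. This limit attains its maximum $h_*$ exactly on $\mathcal Y$.

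The function $p_0$ has no real zero. So by (7), the complement of the $\delta$-neighbourhood of $\mathcal Y$ contributes $O(e^{Nh'})$ to $\int g_n$, for some $h'<h_*$. On that neighbourhood, (4) and $\operatorname{Ai}(s)\sim(2\sqrt\pi)^{-1}s^{-1/4}e^{-\frac23s^{3/2}}$ give
$$g_n\sim e^{|\Psi_n|}/(4|p_0|)$$
uniformly. With (9), this proves (12).

*Proof in Case II.* On compact subsets of $(-1,1)$, the functions $N^{-2/3}s_\pm(ry)$ have negative limits, so (10) holds for $\pm y\ge0$. It gives
$$g_n=\frac{(1+o(1))\cosh\Psi_n+\sin(2\operatorname{Re}S_\pm)}{2p_0}.\tag{13}$$
The functions $N^{-1}\operatorname{Re}S_\pm(ry,\lambda_n)$ converge in $C^2$, and their derivatives tend to $\mp p_0\ne0$. Integration by parts shows that the sine term contributes $o(1)$ to the integral.

It remains to control the turning points. Write
$$V_\varepsilon(\pm t)-r^{-m}\lambda_n=q(t;c').$$
Then $c'\to0$, and $\operatorname{Im}c'=O(\varepsilon^{m-b})$ by (8) and Lemma 8. For $\frac12\le|y|\le2R$ we have
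$$Z:=N^{-2/3}s_\pm(ry)=\zeta(|y|;c'),$$
because the two analytic functions have the same cube and the same limit. Since $\zeta$ is real for real arguments, $\operatorname{Im}Z=O(\varepsilon^{m-b})$.

Integration along a vertical segment gives $|\operatorname{Re}Z^{3/2}-(\operatorname{Re}Z)_+^{3/2}|\le\frac32|Z|^{1/2}|\operatorname{Im}Z|$. Therefore
$$\log E(s_\pm)^2\le-\tfrac43N(\operatorname{Re}Z)_+^{3/2}+MN^\sigma|Z|^{1/2}.$$

Fix a small $\delta_1>0$. Since $\sigma<1$, this bound and (7) show that the region $|y|\ge1+\delta_1$ contributes an exponentially small amount. Where $\big||y|-1\big|\le\delta_1$, we have, for large $n$,
$$|Z|\le M\delta_1,\qquad|q(|y|;c')|^{-1/2}\le M\big||y|-\operatorname{Re}z_{c'}\big|^{-1/2}.$$
So for large $n$, with $M$ independent of $\delta_1$,
$$\int_{|y|\ge1-\delta_1}g_n\le M\sqrt{\delta_1}\,\exp\big(M\sqrt{\delta_1}\,N^\sigma\big).\tag{14}$$

If $\sigma\le0$, combine (9), (13), (14) and Lemma 8. Letting $n\to\infty$ and then $\delta_1\to0$ proves Theorem 1(a).

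Suppose $\sigma>0$. We have $h(\pm1)=0$, so the sign of $h'$ shows that $|h|$ attains its maximum $h_*$ exactly on $\mathcal Y$. Choose $\delta_1$ small, with $M\sqrt{\delta_1}<h_*$. Then (9), (13) and (14) give (12). ∎

## 6. Proof of Theorem 1(b)

There are three regimes.

**A. $y_*>0$.** Each $y_0\in\mathcal Y$ is a nondegenerate critical point of $h$, with $p_0(y_0)=p_0(y_*)>0$ and $|h''(y_0)|=bwy_*^{b-1}/p_0(y_*)$. It continues analytically to a critical point $y_0(\varepsilon)$ of $\hat h(\cdot,\varepsilon)$. Laplace's method in (12) gives
$$\|P_n\|\sim\frac{N^{-\sigma/2}}{4J_0\cos\eta}\Big(\frac{2\pi}{bwy_*^{b-1}p_0(y_*)}\Big)^{1/2}\sum_{y_0\in\mathcal Y}e^{N^\sigma|\hat h(y_0(\varepsilon),\varepsilon)|}.\tag{15}$$

In the other two regimes $y_*=0$. Then $b$ is odd, $p_0(0)=1$ and $j<b$. Choose $\delta$ so that $\Psi_n>0$ and $\frac12\le\operatorname{Re}p_\varepsilon\le2$ for $|y|\le\delta$ and large $n$. Put $\phi(x)=\Psi_n(x/r)$. By (11),
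$$\phi'(x)=\frac{e_n-W(x)}{r^{m/2}\operatorname{Re}p_\varepsilon(x/r)},\qquad|x|\le\delta r.$$
Set
$$\ell=(r^{m/2}/w)^{1/(b+1)},\qquad\kappa_n=e_n/(w\ell^b).$$
Then $\ell\to\infty$ and $\ell/r=(wN^\sigma)^{-1/(b+1)}\to0$.

**B. $y_*=0$ and $j\le mb/(2b+2)$.** Now $\kappa_n$ has a finite limit $\kappa$, and
$$\frac d{dt}\phi(\ell t)=\frac{\kappa_n-t^b+O(\langle t\rangle^{b-1}/\ell)}{\operatorname{Re}p_\varepsilon(\ell t/r)}.$$
So $\phi(\ell t)-\phi(0)\to\kappa t-t^{b+1}/(b+1)$ pointwise. The same formula bounds this difference above by $M-|t|$ for $|\ell t|\le\delta r$. Dominated convergence gives
$$\|P_n\|\sim\frac{(wN^\sigma)^{-1/(b+1)}}{4J_0\cos\eta}\,e^{N^\sigma\hat h(0,\varepsilon)}\int_{\mathbb R}e^{\kappa t-t^{b+1}/(b+1)}\,dt.\tag{16}$$

**C. $y_*=0$ and $j>mb/(2b+2)$.** Now $|\kappa_n|\to\infty$. For large $n$, the equation $W(x)=e_n$ has a unique real root $x_n\sim(e_n/w)^{1/b}$, and $|x_n|/\ell\to\infty$. Since $W^{1/b}$ is biholomorphic near infinity, $x_n/r$ is a convergent power series in $\varepsilon^{1/b}$. Its constant term vanishes because $j<b$.

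Put $\ell_1=(r^{m/2}/W'(x_n))^{1/2}$. Then $(\ell_1/x_n)^2\sim b^{-1}(\ell/|x_n|)^{b+1}\to0$. It follows that
$$\phi(x_n+\ell_1t)-\phi(x_n)\to-t^2/2.$$

For odd $b$ and real $x\ne X$, homogeneity gives $(x^b-X^b)/(x-X)\ge(|x|+|X|)^{b-1}/M$. The lower terms of $W$ contribute one power less. Hence, for large $n$ and all real $x\ne x_n$,
$$\frac{W(x)-W(x_n)}{x-x_n}\ge\frac{W'(x_n)}M.$$
Thus $\phi(x_n+\ell_1t)-\phi(x_n)\le-t^2/M$ throughout the range of integration. Dominated convergence gives
$$\|P_n\|\sim\frac{\sqrt{2\pi}}{4J_0\cos\eta}\,\frac{r^{m/4-1}}{\sqrt{W'(x_n)}}\,e^{N^\sigma\hat h(x_n/r,\varepsilon)}.\tag{17}$$

**Conclusion.** In (17), the prefactor is asymptotic to a positive constant times
$$r^{m/4-1-j(b-1)/(2b)}=N^{-\gamma}.$$
In regime B, the formula for $\gamma$ gives $\sigma/(b+1)$. In regime A, where $j=b$, it gives $\sigma/2$. These agree with (16) and (15).

Each exponent in (15)–(17) is $N^\sigma$ times a convergent power series in $\varepsilon^{1/b}=N^{-d}$ with constant term $h_*$. The negative powers of $N$ contribute $o(1)$, and any term in $N^0$ goes into $K$. If (15) has two summands, their ratio tends to $0$, to $\infty$, or to a positive constant, so their sum also has the stated form. ∎

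**Example.** Regime C does occur. For $V=ix^5+x^3$,
$$A=2C\cos\eta\,\mu^{7/2}+iJ_3\sin(4\eta)\,\mu^{3/2}+O(\mu^{-1/2}).$$
So $j=3$ and $\gamma=19/70$, whereas $\gamma=1/6$ for $V=ix^5$.

## 7. Proof of Corollary 3

Put $x_0=i\beta/3$ and $\tilde\alpha=\alpha+\beta^2/3$. Then $V(x_0+X)=iX^3+i\tilde\alpha X+V(x_0)$. Expanding the actions to first order in the coefficients gives
$$S_\pm(x_0,\lambda)=Ce^{\mp i\pi/6}\mu^{5/2}-\tfrac12J_1\tilde\alpha e^{\pm i\pi/6}\mu^{1/2}+O(\mu^{-1/2}).$$
At $\lambda=\tilde\lambda_n$ their sum is $\sqrt3\,Cr^{5/2}$, so
$$C\mu^{5/2}=Cr^{5/2}+\tfrac12J_1\tilde\alpha\mu^{1/2}+O(r^{-1/2}).$$
Hence $\mu=r+O(1/r)$, and $j\le1<9/8$. We are in regime B with $\kappa=0$. Moreover,
$$(S_--S_+)(x_0)=i\big(Cr^{5/2}+J_1\tilde\alpha r^{1/2}\big)+o(1).$$

On the segment $[0,x_0]$ we have $(S_--S_+)'=2p=2r^{3/2}+o(1)$. Therefore
$$\Psi_n(0)=\operatorname{Im}(S_--S_+)(0)=Cr^{5/2}-\tfrac23\operatorname{Re}\beta\,r^{3/2}+J_1\operatorname{Re}\tilde\alpha\,r^{1/2}+o(1).$$
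Insert this in (16), and use $Cr^{5/2}=\pi(n+\frac12)/\sqrt3$ and $\int_{\mathbb R}e^{-t^4/4}dt=\Gamma(1/4)/\sqrt2$. ∎

## 8. Proof of Theorem 2

Clearly 1 implies 2. In a Schauder basis of root vectors, $P_n$ is a coordinate projection for all large $n$. Coordinate projections are uniformly bounded, so 2 implies 3. Theorem 1(b) shows that 3 implies 4.

Assume 4. We are then in Case II, and the $\|P_n\|$ are bounded by Theorem 1(a). The operator $T=-d^2/dx^2+\operatorname{Re}V$ is self-adjoint, with resolvent in a Schatten class, and $W$ is $T$-compact. Keldysh's theorem [3, Ch. V] states that under these conditions the root vectors of $L=T+iW$ are complete.

Let $u_n$, $n\ge n_0$, be normalized eigenfunctions, with $n_0$ large. Put $D_n=r^{m/2-1}$. By (1), Hölder's inequality and $b\le m/2-1$,
$$\|(T-\lambda_n)u_n\|=\|Wu_n\|\le M|\lambda_n|^{b/m}\le MD_n.$$

By (8), $\lambda_{n+1}-\lambda_n\sim\pi D_n/J_0$. Since $D_n$ is a constant times a nonnegative power of $n+\frac12$, summing real parts gives
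$$|\lambda_n-\lambda_k|\ge D_n|n-k|/M\qquad(n,k\ge n_0).$$
For real $t$, choose $k$ minimizing $|t-\lambda_k|$. Then $|t-\lambda_n|\ge\frac12|\lambda_n-\lambda_k|$ for all $n$, and so
$$\sup_{t\in\mathbb R}\sum_n\big(1+|t-\lambda_n|^2/D_n^2\big)^{-1}\le M.$$

Let $B_n=(1+|T-\lambda_n|^2/D_n^2)^{1/2}$. Then $\|B_nu_n\|\le M$, and the spectral theorem gives
$$\sum_n|\langle f,u_n\rangle|^2\le M\sum_n\|B_n^{-1}f\|^2\le M\|f\|^2.$$
So $(u_n)$ is a Bessel sequence. Its biorthogonal sequence $\overline{u_n}\big/\overline{\int u_n^2}$ is also Bessel, because $|\int u_n^2|^{-1}=\|P_n\|$ is bounded.

Add bases of the finitely many remaining root spaces, together with their dual vectors. We obtain a complete Bessel system whose biorthogonal system is Bessel. The two Bessel bounds are exactly the upper and lower Riesz inequalities, so the system is a Riesz basis. ∎
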